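\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\stm}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.}\ }
\newcommand{\fin}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Ranking by single loops: polynomial time on sparse random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Loop Ranking orders the vertices and edges of a network by the number of cycles through them. It was proposed together with a heuristic that applies Belief Propagation to a gas of disjoint cycles. We prove that on almost every random digraph of any fixed mean degree $c>1$, this gas consists of exactly one cycle with at least inverse polynomial probability. As a consequence, on almost all sparse digraphs the cycles can be approximately counted and sampled, and the Loop Ranking marginals computed to any prescribed accuracy, in polynomial time.
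\end{abstract}

\maketitle

A ranking of the vertices of a network is useful only if it can be computed. PageRank \cite{pagerank} and Betweenness Centrality \cite{freeman} pass this test because they rest on walks and on shortest paths. Van Kerrebroeck and Marinari \cite{VM} proposed a measure that uses self-avoiding closed paths of every length, which are much harder to count.

We consider an unweighted digraph $G(V,E)$ with $N$ vertices and adjacency matrix $A$. Paths and cycles are directed and self-avoiding, and cycles have length at least two. Let ${\cal C}(G)$ be the number of cycles. The Loop Ranking ${\cal L}(v)$ of a vertex, or ${\cal L}(u\to v)$ of an edge, is the number of cycles through it. As in \cite{VM}, the goal is to compute the marginals ${\cal L}/{\cal C}$.

The method of \cite{VM} makes two approximations. First, the single cycle is replaced by a gas, that is, by a uniformly random \emph{packing} of vertex-disjoint cycles. The number of packings, including the empty one, is
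\begin{equation}
Z(G)=\per(I+A).
\end{equation}
Second, the marginals of the gas are estimated by Belief Propagation (BP), as in earlier work on counting circuits \cite{MS}. Neither step is given an error bound.

The second step can be made rigorous. BP computes the Bethe permanent \cite{vontobel}, whose worst-case error is exponential \cite{AR}, but it can be replaced by the algorithm of Jerrum, Sinclair and Vigoda \cite{JSV}. The first step is the real obstacle. A union of $k$ disjoint cycles has $Z=2^k$ and ${\cal C}=k$. On general digraphs, cycles cannot be sampled almost uniformly in polynomial time unless $\mathrm{NP}=\mathrm{RP}$ \cite{JVV}.

The closest positive results compare Hamilton cycles with cycle covers. Frieze and Suen did so for almost all digraphs \cite{FS}, and Frieze \emph{et al.} for random regular graphs \cite{FJMRW}. Dyer, Frieze and Jerrum treated graphs of minimum degree at least $(\frac12+\epsilon)N$, and also counted their cycles of all lengths \cite{DFJ}. None of this covers the basic sparse model $D(N,p)$ with $p=c/N$, in which each edge is present independently with probability $p$. This digraph is not Hamiltonian, and the set of visited vertices is itself random. For $c>1$ it has exponentially many packings \cite{DWXY}, and for large $c$ the length of its longest cycle is understood \cite{AF}. We know of no earlier approximation scheme for counting its cycles at any $c>1$.

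We show that the gas overcounts by at most a polynomial factor throughout this phase. Below, whp means with probability tending to one as $N\to\infty$.

\stm{Theorem}\emph{For every $c>1$ there is a constant $B$ such that $G\sim D(N,c/N)$ satisfies whp}
\begin{equation}
{\cal C}(G)\ge N^{-B}Z(G).
\label{main}
\end{equation}

\stm{Corollary}\emph{There is a randomized algorithm that, given $G$ and $\epsilon,\zeta\in(0,1)$, returns with probability at least $1-\zeta$ the number ${\cal C}(G)$ within a factor $1\pm\epsilon$, and every vertex and edge marginal ${\cal L}/{\cal C}$ within $\pm\epsilon$. It also samples cycles within total variation distance $\epsilon$ of uniform. For each fixed $c>0$, whp $G\sim D(N,c/N)$ is such that the expected running time is polynomial in $N$, $1/\epsilon$ and $\ln(1/\zeta)$.}

\pf First list cycles with polynomial delay \cite{johnson}, and answer exactly if there are at most $N$. This settles $c\le1$, where $\E\,{\cal C}\le\ln N$.

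Otherwise we use \cite{JSV}. The permanent of a nonnegative matrix has a fully polynomial randomized approximation scheme, and the perfect matchings of a bipartite graph can be sampled within distance $\sigma$ of uniform in time polynomial in $N$ and $\ln(1/\sigma)$. Sample packings with $\sigma=\epsilon/(100\,N!)$ and accept those that consist of one cycle. Since ${\cal C}/Z\ge1/N!$, the acceptance probability is $(1\pm\epsilon/100){\cal C}/Z$, and accepted cycles are within $\epsilon/10$ of uniform. By Chernoff bounds, $O(\epsilon^{-2}\ln(N/\zeta))$ accepted samples determine ${\cal C}/Z$ and all marginals to the required accuracy. Each takes $O(Z/{\cal C})$ trials on average, which is polynomial by (\ref{main}).\fin

The proof of the theorem has three stages. We open the short cycles of the gas, at the price of $O(\ln N)$ open paths. We then close these paths with $O(\ln N)$ fresh edges, losing a constant factor for each. Finally we merge the few long cycles that remain.

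The elementary moves are those of P\'osa rotations \cite{posa}, cycle patching \cite{karp} and the Markov chain on matchings \cite{JS}. The link with planted matchings is also standard \cite{DWXY}. The main new ingredient is Lemma 6, a counting argument which shows that the end of an open path cannot be confined to a small set of vertices.

Fix $c>1$, let $N$ be large, and put
\[
\omega=\lceil\ln\ln N\rceil,\quad L=\lceil N/\omega\rceil,\quad J=\lfloor\ln^2N\rfloor .
\]
A cycle is \emph{long} if it has at least $L$ vertices, and \emph{short} otherwise. A \emph{configuration} is a set of vertex-disjoint paths and cycles, where a path may be a single vertex. Its vertices are \emph{occupied} and all others are \emph{vacant}. A path runs from its \emph{tail} to its \emph{head}. Let ${\cal W}_j(G)$ be the set of configurations in $G$ with exactly $j$ paths and no short cycle, and define
\begin{equation}
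W_j=|{\cal W}_j|,\qquad w_j=(j!)^2N^{-2j}\,W_j .
\end{equation}
For a family ${\cal S}$ of configurations in the complete digraph, ${\cal S}(G)$ denotes those contained in $G$. Averages over an empty family are zero.

We generate $G$ in steps $G_0\subset\dots\subset G_M=G$. Here $G_i=G_{i-1}\cup F_i$, where the $F_i$ are independent copies of $D(N,N^{-2})$, and $M=O(\ln N)$ is chosen later. Thus $G_i\sim D(N,p_i)$ with $Np_i=c-o(1)$. None of the constants in Lemmas 1--7 depends on the choice of $M$.

\stm{Lemma 1}\emph{(a) $\E[w_j(G_i)/Z(G_i)]\le1$ for all $i,j$, and $\E[Z(G)/Z(G_0)]\le e^M$.}

\emph{(b) Let ${\cal S}$ be a family of configurations, possibly with marked vertices. If $f(S,H)\ge0$ is increasing in the digraph $H$, then}
\[
\E\,\frac{\sum_{S\in{\cal S}(G_i)}f(S,G_i)}{|{\cal S}(G_i)|}\le\max_S\E[f(S,G_i)\mid S\subset G_i].
\]

\pf (a) Write $p=p_i$ and permute the columns of $I+A$ uniformly at random. The resulting matrix $X$ has density $\per X/(N!p^N)$ with respect to a matrix of independent Bernoulli$(p)$ entries, whose expectation we denote by $\E_0$. Configurations with $j$ paths correspond to sets of $N-j$ nonzero entries in distinct rows and columns. If $n_j$ counts these sets, then
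\[
\E\frac{W_j}{Z}\le\frac{\E_0\,n_j}{N!\,p^N}=\binom Nj\frac{p^{-j}}{j!}\le\frac{N^{2j}}{(j!)^2}.
\]
The same change of measure, applied to $G_0$, gives $\E[Z(G)/Z(G_0)]\le(p_M/p_0)^N\le e^M$.

(b) Given $S\subset G_i$, the other edges are independent and $1/|{\cal S}(G_i)|$ is decreasing in them. By the Harris inequality \cite{harris} it is negatively correlated with $f$. Now sum over $S$, using $\sum_S\E[\mathbf 1_{S\subset G_i}/|{\cal S}(G_i)|]\le1$.\fin

For $Y\subset V$, let $d_Y(u)$ be the number of $y\in Y$ such that $y=u$ or $y\to u$.

\stm{Lemma 2}\emph{There is $\gamma=\gamma(c)>0$, and for each $\varepsilon\in(0,1]$ there is $\xi>0$, such that for every fixed $m$ the following hold whp.}

\emph{(a) $G$ has at most $2cN$ edges, and at most $N^{3/2}$ paths with at most $m$ vertices.}

\emph{(b) In $G$ and in its reversal, all $Y$ with $|Y|\le\xi N$ satisfy}
\begin{equation}
\sum_u\,(d_Y(u)-1)_+\le(1+\varepsilon)|Y|.
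\label{sparse}
\end{equation}

\emph{(c) Call a configuration small if it occupies fewer than $2\gamma N$ vertices. For each $j\le J$, the number of small configurations in $G$ with $j$ paths is at most $e^{-\gamma N}W_j(G_0)$.}

\pf Part (a) follows from the Chernoff and Markov inequalities.

(b) Suppose (\ref{sparse}) fails, and take a minimal set $U$ of vertices $u$ whose terms sum to more than $(1+\varepsilon)|Y|$. Then $|U|\le3|Y|$. The number of edges from $Y$ to $U$ is
\[
\sum_{u\in U}d_Y(u)-|Y\cap U|>|Y\cup U|+\varepsilon|Y|.
\]
So some set of $v\le4\xi N$ vertices spans more than $(1+\varepsilon/4)v$ edges. This has probability at most $\sum_{v\le4\xi N}(eN/v)^v(ecv/N)^{(1+\varepsilon/4)v}$, which is $o(1)$ for small $\xi$.

(c) For $c'>1$, the digraph $D(n,c'/n)$ has a cycle of length $\Omega(n)$ except with probability $e^{-\Omega(n)}$. We recall the argument of \cite{KS}. Take $1<c_1<c_2<c'$ and $x>0$ with $c_1(1-x)>1$. Run a depth-first search on $D(n,c_2/n)$ until $v=\lfloor xn\rfloor$ vertices are visited. At most $v$ edge queries have succeeded, so, up to an exponentially unlikely event, at most $vn/c_1$ have been made. Each finished vertex has queried all $n-v$ unvisited ones. Hence at most $v/(c_1(1-x))$ vertices are finished, and the stack is a path of linear length. The remaining edges, of density $\Omega(1/n)$, join its last third to its first third except with probability $e^{-\Omega(n)}$.

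A union bound now gives $y>0$ such that whp every set of $\lfloor yN\rfloor$ vertices is avoided by some cycle of $G_0$ of length at least $yN$. A random set of this size misses a given such cycle with probability at most $e^{-y\lfloor yN\rfloor}$. So there are at least $e^{y\lfloor yN\rfloor}$ such cycles. Deleting $j$ edges from each shows that $W_j(G_0)\ge e^{y\lfloor yN\rfloor}/j!$.

The expected number of configurations in $G$ with $j$ paths and $v$ vertices is at most $\binom Nv2^vv!\,(c/N)^{v-j}\le(2c)^vN^j$. Choose $\gamma$ with $2\gamma\ln(2c)+\gamma<y^2$ and apply Markov's inequality.\fin

The next lemma says that dead ends are rare. Let $R\subset Q\subset V$ with $|Q|\le L$, and let $r$ be an integer. A configuration $S$ on $V\setminus Q$ is \emph{sealed} if $G_i$ has no path of at most $r$ edges that starts in $R$, never returns to $Q$, and ends at a vertex of $S$. This property does not involve the edges that end in $Q$.

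\stm{Lemma 3}\emph{There are constants $r$ and $\kappa<1$ with the following property. If every member of a family ${\cal S}$ on $V\setminus Q$ occupies at least $\gamma N$ vertices, then the expected fraction of sealed members of ${\cal S}(G_i)$ is at most $(\kappa/c)^{|R|}$.}

\pf A Poisson$(c)$ branching process has extinction probability below $1/c$. The same is true when the offspring is capped at a large constant $\Delta\ge2$. Let $g$ be the generating function of the capped law. Its iterates converge on $[0,1)$ to the extinction probability, so we can choose $r\ge2$ and $\kappa<1$ with $g^{\circ(r-1)}(e^{-c\gamma})<\kappa/c$.

Explore from $R$ for $r-1$ generations. Each examined vertex queries its edges to $N-L\Delta^r$ vertices outside $Q$ that have not been reached, and keeps at most $\Delta$ children. This is a branching process whose generating function tends to $g$. Let $U$ be the set of vertices reached outside $R$, and $n$ the size of the last generation. Every sealed configuration avoids $U$.

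Condition on the exploration and on the edges inside $V\setminus(Q\cup U)$. This fixes the members of ${\cal S}(G_i)$ that avoid $U$, and leaves the edges out of the last generation unexposed. Each such member is sealed with probability at most $(1-p_i)^{\gamma Nn}$. The expected fraction is therefore at most $\E(1-p_i)^{\gamma Nn}\le(\kappa/c)^{|R|}$.\fin

We can now carry out the first stage.

\stm{Lemma 4}\emph{There is a constant $K$ such that whp $w_j(G_0)\ge N^{-K}Z(G_0)$ for some $j\le K\ln N$.}

\pf We work in $G_0$. Call a cycle \emph{tiny} if its length is below $\ell_0=\lceil\ln\ln\ln N\rceil$. The expected number of tiny cycles is $o(\ln N)$, so whp there are at most $\log_2N$. The number $Z'$ of packings without tiny cycles is then at least $Z/N$.

In a configuration, an \emph{exit} of a cycle $C$ is a vertex of $C$ from which a path of at most $r$ edges leads, through vacant vertices only, to an occupied vertex outside $C$. Call a packing \emph{good} if it has no tiny cycle and each of its short cycles $C$ has at least $\alpha|C|$ exits.

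Suppose that a packing which is not small contains a short cycle $C$ of length $\ell$ with fewer exits. Take for $Q$ the vertices of $C$, and for $R$ a set of $\ell-\lfloor\alpha\ell\rfloor$ vertices of $C$ that are not exits. The rest of the packing is sealed. By Lemma 3, such packings form an expected fraction of $Z'$ that is at most
\[
\sum_{\ell\ge\ell_0}c^\ell\binom{\ell}{\lfloor\alpha\ell\rfloor}(\kappa/c)^{(1-\alpha)\ell}.
\]
This is $o(1)$ for a small constant $\alpha>0$. Together with Lemma 2(c), it shows that whp there are at least $Z/(2N)$ good packings.

Start from a good packing, and repeat the following \emph{splice} while a short cycle remains. Choose a short cycle $C$ and an exit $z$ of $C$ uniformly at random, and take a path from $z$ to an occupied vertex $u$ as in the definition. Delete the edge $z\to b$ of $C$, delete the edge $u^-\to u$ of the configuration if there is one, and add the exit path.

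A splice creates no cycle. It raises the number of paths by one, unless $u$ was a tail, in which case that number is unchanged. Occupied vertices stay occupied, so the exits of surviving cycles remain exits. The process ends in some ${\cal W}_j$ after $s\ge j$ splices. At least $k$ short cycles are present before the $k$th splice from the end. A given history, with cycle lengths $\ell_1,\dots,\ell_s$, thus has probability at most
\begin{equation}
\frac1{s!}\prod_{k=1}^s\frac1{\alpha\ell_k}.
\label{history}
\end{equation}
It deletes $s+j$ edges. They are distinct and absent from the final configuration, because added edges start on cycles or at vacant vertices, whereas the initial vertex of a deleted edge lies on a path from then on.

For a configuration $S$ with $j$ paths, let $f_j(S,G_0)$ be the sum of (\ref{history}) over all histories in the complete digraph that end in $S$ and whose deleted edges lie in $G_0$. This function is increasing. The number of good packings is at most $\sum_j\Phi_j$, where $\Phi_j=\sum_{S\in{\cal W}_j}f_j(S,G_0)$.

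We count histories backwards. A splice is determined by its outcome and four further data: the tail $b$, the length $\ell$, the number of vacant vertices used, and the head $u^-$ if there is one. We sum over these with weight $1/\ell$. A splice that raises the number of paths to $k$ contributes at most $k^2r(1+\ln N)$, and any other splice at most $Nr(1+\ln N)$. Each deleted edge is present with probability at most $c/N$. With $x=c^2r(1+\ln N)/\alpha$, Lemma 1(b) gives
\[
\E\frac{\Phi_j}{W_j}\le\frac{(j!)^2}{N^{2j}}\sum_{s\ge j}\binom sj\frac{x^s}{s!}
=\frac{(j!)^2}{N^{2j}}\,e^x\,\frac{x^j}{j!}.
\]
By Markov's inequality and Lemma 1(a), whp $w_j\le N^2Z$ for all $j$ and
\[
\frac Z{2N}\le N^2e^x\sum_j\frac{x^j}{j!}\,w_j .
\]
Since $x=O(\ln N)$, the terms with $j>K'\ln N$ contribute at most $Z/(4N)$ when $K'$ is a large constant. Hence $w_j\ge Ze^{-2x}/(4N^3)$ for some $j\le K'\ln N$.\fin

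For the second stage, fix $i\le M$ and $1\le j\le J$, and work in $G_i$. A \emph{state} is a triple $(S,h,t)$, where $S\in{\cal W}_j$, $h$ is one of its heads and $t$ is one of its tails. The \emph{mass} of any collection is its cardinality divided by $j^2W_j$, the number of states. There are three kinds of \emph{moves}, all of which keep $t$ fixed.

A \emph{retraction} removes $h$ from its path, if that path has another vertex, and marks the new head. An \emph{extension} adds an edge $h\to u$ to a vacant vertex and marks $u$. A \emph{jump} adds an edge $h\to u$ to an occupied vertex that is not a tail, deletes the edge $u^-\to u$ of $S$, and marks the new head $u^-$. A jump is allowed only if it creates no short cycle. Extensions reverse retractions, and jumps reverse jumps.

A \emph{lead} is a state together with an edge from $h$ to an occupied vertex $u$. It is \emph{exceptional} if $u$ is a tail, or one of the last $L$ vertices on the path of $h$, or one of the first $L+r$ vertices on the path of $t$. Every other lead gives an allowed jump.

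We will assume, for a constant $m$, that
\begin{equation}
\text{mass}\{\text{the path of $h$ has $\le m$ vertices}\}\le N^{-1/4}.
\label{tiny}
\end{equation}
The case where this fails is disposed of in Lemma 7.

\stm{Lemma 5}\emph{For all $a,\beta>0$ there are $m$ and $\varepsilon\in(0,1]$ such that, outside an event of probability $e^{-aj}$, condition (\ref{tiny}) and the conclusion of Lemma 2(c) imply the following.}

\emph{(i) The exceptional leads have mass at most $\varepsilon$.}

\emph{(ii) For every set of states of mass at least $\beta$, the states reached from it by fewer than $m$ retractions followed by fewer than $r$ extensions carry leads of mass at least $9\varepsilon$.}

\pf We may assume $\beta\le1$. Let $\langle\cdot\rangle$ denote the average over the pairs $(S,t)$. By the Markov and Jensen inequalities,
\begin{equation}
\E\langle e^{\lambda\Psi}\rangle\le e^j\quad\Longrightarrow\quad\frac{\langle\Psi\rangle}{j}\le\frac{a+3}{\lambda}
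\label{moment}
\end{equation}
except with probability $e^{-(a+2)j}$. We use this three times, the first two with $\lambda=8(a+3)/\beta$.

The \emph{spine} of a path with more than $m$ vertices consists of its last $m$ vertices. Call a spine \emph{dead} if no path of at most $r$ edges leads from it, through vacant vertices only, to an occupied vertex outside it. Let $\Psi$ count the dead spines, with $\Psi=0$ if $S$ is small.

If we remove $k$ dead spines and let $Q=R$ be their union, we obtain a sealed member of ${\cal W}_j$ with at least $\gamma N$ vertices. Conversely, there are at most $N^{km}$ choices of the $k$ vertex sequences, and $(j)_k=j(j-1)\cdots(j-k+1)$ choices of the heads to which they are attached. The $km$ edges required all end in $Q$. Lemma 3 gives
\[
\E\langle(\Psi)_k\rangle\le(j)_k\,c^{km}(\kappa/c)^{km}.
\]
Hence $\E\langle e^{\lambda\Psi}\rangle\le(1+e^\lambda\kappa^m)^j\le e^j$, if we choose $m$ with $e^\lambda\kappa^m\le1$.

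Next let $\Psi$ count the spines that contain a vertex of out-degree above $D$. Given $S\subset G_i$, different spines do so independently, each with probability at most $mc^D/D!$. Choose $D$ with $e^\lambda mc^D/D!\le1$. Lemma 1(b) then gives the hypothesis of (\ref{moment}).

Now take a set of states of mass at least $\beta$. Discard those in which $S$ is small, or the path of $h$ has no spine, or its spine is dead or has an out-degree above $D$. Mass at least $\beta/2$ remains. From each remaining state, fewer than $m$ retractions and fewer than $r$ extensions reach a state with a lead. Each state is reached in this way from at most $rmD^m$ others, since to go back we retract and then extend along a spine. This proves (ii) with $\varepsilon=\beta/(18rmD^m)$.

Finally, let $\Psi$ count the exceptional leads of $(S,t)$, summed over all heads, and take $\lambda=(a+3)/\varepsilon$. Given $S\subset G_i$, the variable $\Psi$ is binomial with at most $3Lj$ trials. So $\E[e^{\lambda\Psi}\mid S\subset G_i]\le\exp(3Ljp_ie^\lambda)\le e^j$, because $Lp_i\to0$. Lemma 1(b) and (\ref{moment}) give (i).\fin

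The next lemma is deterministic. The retractions already supply about one link per state, and the jumps supply a fixed amount more. If the head were confined to a small set, (\ref{sparse}) would leave no room for this surplus.

\stm{Lemma 6}\emph{Assume (\ref{tiny}), the conclusions (i) and (ii) of Lemma 5, and those of Lemma 2(a,b) for the same $\varepsilon$. There is $\eta=\eta(c,\varepsilon)>0$ with the following property. Let ${\cal B}$ be a set of states of mass at least $\beta$ that is closed under moves. For each $t$ marked in ${\cal B}$, let $X_t\subset V$ have size at most $\xi N/2$. Then the states of ${\cal B}$ with $h\notin X_t$ have mass at least $\eta$.}

\pf Add to each $X_t$ the vertices of out-degree above $D'=4c/\xi$, so that now $|X_t|\le\xi N$. Let ${\cal A}\subset{\cal B}$ consist of the states with $h\in X_t$. Join two states by a \emph{link} if they differ by a move.

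By (\ref{tiny}), the retractions give links in ${\cal B}$ of mass at least $\text{mass}({\cal B})-N^{-1/4}$. By (i) and (ii), the jumps give further links of mass at least $(9\varepsilon-\varepsilon)/2=4\varepsilon$.

We now bound the links inside ${\cal A}$. Label a retraction by $u=h$, and an extension or jump along $h\to u$ by $u$. A move and its reverse have the same label, and a state has at most one move with each label. The two states of a link labeled $u$ have different marked heads, both in $I_u=\{y:y=u\text{ or }y\to u\}$.

Fix $t$, and let $\nu(y)$ be the number of states in ${\cal A}$ with marks $(y,t)$. The links labeled $u$ form a matching, and each has an end whose marked head differs from a fixed maximizer of $\nu$ on $I_u$. Their number inside ${\cal A}$ is therefore at most
\[
\sum_{y\in I_u}\nu(y)-\max_{y\in I_u}\nu(y)=\sum_{s\ge1}(d_{Y_s}(u)-1)_+,
\]
where $Y_s=\{y:\nu(y)\ge s\}\subset X_t$. Sum over $u$, apply (\ref{sparse}) to each $Y_s$, and sum over $t$. The links inside ${\cal A}$ have mass at most $(1+\varepsilon)\,\text{mass}({\cal A})\le\text{mass}({\cal B})+\varepsilon$.

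So links of mass at least $2\varepsilon$ meet ${\cal B}\setminus{\cal A}$. A state there has at most $D'+1$ moves, and we may take $\eta=2\varepsilon/(D'+1)$.\fin

Call a digraph $H$ \emph{$\delta$-closable at $j$} if at least $\delta N^2$ possible edges $e$ satisfy $w_{j-1}(H+e)\ge\delta\,w_j(H)$.

\stm{Lemma 7}\emph{For every $a>0$ there are $\delta(a)\in(0,\frac12)$ and an event ${\cal G}_a$ of probability $1-o(1)$ such that, for all $i\le M$ and $1\le j\le J$,}
\[
\Prob({\cal G}_a,\ G_i\text{ is not $\delta(a)$-closable at }j)\le e^{-aj}.
\]

\pf We apply Lemma 5 three times, with $a+2$ in place of $a$. The first application has $\beta=1$ and all edges reversed, so that it moves the tail. Let $\xi_1,\eta_1$ be the resulting constants of Lemma 6. The second has $\beta=\eta_1$ and yields $\xi_2,\eta_2$. The third has $\beta=\eta_2/2$. Let ${\cal G}_a$ be the event of Lemma 2 for these parameters. The three exceptional events of Lemma 5 have total probability at most $e^{-aj}$, and we assume that none occurs.

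Suppose that (\ref{tiny}) fails for one of the three values of $m$. Removing the path of $h$ and using Lemma 2(a), we get $N^{3/2}W_{j-1}\ge N^{-1/4}jW_j$. Then $w_{j-1}\ge w_j$, and every $e$ works. So assume (\ref{tiny}), which by symmetry also holds for the path of $t$.

Call a state \emph{illegal} if $h$ and $t$ lie on the same path and this path has fewer than $L$ vertices. We claim that illegal states have mass below $\eta_2/2$. Otherwise the third application gives non-exceptional leads of mass at least $8\varepsilon$ from states in which $h$ and $t$ share a path with fewer than $L+r$ vertices. Such a lead ends at a vertex $u$ off that path. After the jump, $u$ is among the first $L+r$ vertices on the path of $t$, so the reverse jump is an exceptional lead. This map is injective, which contradicts (i).

Put $\delta=\min\{\xi_1\xi_2/4,\eta_2/2,1/4\}$. Let $\Pi$ be the set of pairs $(h,t)$ whose legal states have mass at least $\delta/N^2$. Adding the edge $e=(h\to t)$ to a legal state either joins two paths or closes a long cycle. So each pair in $\Pi$ satisfies $W_{j-1}(G_i+e)\ge\delta j^2W_j/N^2$, that is, $w_{j-1}(G_i+e)\ge\delta w_j(G_i)$. It remains to show that $|\Pi|\ge\delta N^2$.

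Suppose not. Let $X_t=\{h:(h,t)\in\Pi\}$ and $Y=\{t:|X_t|>\xi_2N/2\}$, so that $|Y|\le\xi_1N/2$. By Lemma 6 for tail moves, the states with $t\notin Y$ have mass at least $\eta_1$. They form a set closed under head moves. By Lemma 6 again, the states with $(h,t)\notin\Pi$ have mass at least $\eta_2$. The legal ones among them have mass above $\eta_2/2\ge\delta$, which contradicts the definition of $\Pi$.\fin

\noindent\emph{Proof of the theorem.} Put $\delta_*=\delta(1)$ and $j_1=\lceil(\ln N)^{1/3}\rceil$, and choose
\begin{gather*}
M_1=\lceil4K\ln N/\delta_*\rceil,\qquad M_2=M_1+j_1^2,\\
M=M_2+\omega^5 .
\end{gather*}
We start in $G_0$ with the index $j$ given by Lemma 4. If $G_i$ is $\delta$-closable at $j$, then $F_{i+1}$ contains a suitable edge with probability at least $\delta/2$. When it does, we replace $j$ by $j-1$ and lose at most a factor $\delta$ in $w_j$. Waiting costs nothing, since $w_j$ increases with the digraph.

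By Lemma 7 and a union bound, whp every $G_i$ is $\delta_*$-closable at every $j\in[j_1,J]$. So whp the index is below $j_1$ by time $M_1$.

Next, allot a block of $j_1$ steps to each of $j=j_1-1,\dots,1$, and fix an integer $a$. At the start of its block, we ask that the digraph be $\delta_*$-closable at $j$ if $j\ge a$, and $\delta(a)$-closable at $j$ if $j<a$. These times are deterministic, so some request fails with probability at most
\[
\sum_{j\ge a}e^{-j}+\sum_{j\ge1}e^{-aj}+o(1)=O(e^{-a})+o(1).
\]
A block whose request is met contains a suitable edge except with probability $e^{-\Omega(j_1)}$. Outside all these failures,
\[
W_0(G_{M_2})\ge\delta_*^{K\ln N}\delta(a)^aN^{-K}Z(G_0).
\]
By Lemma 1(a), whp $Z(G)\le Ne^MZ(G_0)$. The factor $\delta(a)^a$ is constant and $a$ is arbitrary. Hence there is $B_0=B_0(c)$ such that whp
\begin{equation}
W_0(G_{M_2})\ge2N^{-B_0}Z(G).
\label{long}
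\end{equation}

It remains to merge the long cycles. Let ${\cal C}_k$ count the nonempty packings of at most $k$ cycles, all long. Then ${\cal C}_1\le{\cal C}$ and ${\cal C}_\omega=W_0-1\ge W_0/2$. Put $\Lambda=N^{1/\omega}$. For $2\le k\le\omega$, call a digraph $H$ \emph{$k$-stuck} if it has at most $2cN$ edges and
\[
{\cal C}_k(H)\ge N^{-B_0-1}Z(H),\qquad{\cal C}_k(H)>\Lambda\,{\cal C}_{k-1}(H).
\]
Call a quadruple $(u,v,x,y)$ of distinct vertices a \emph{booster} of $H$ if $H'=H+\{u\to y,\,x\to v\}$ satisfies
\[
{\cal C}_{k-1}(H')\ge\max\{\Lambda^{1/2}{\cal C}_{k-1}(H),\,N^{-B_0-2}Z(H)\}.
\]

Suppose $H$ is $k$-stuck. At least ${\cal C}_k/2$ of the packings counted have exactly $k$ cycles. Each of these contains at least $L^2$ ordered pairs of edges $(u\to v,x\to y)$ on different cycles. There are at most $4c^2N^2$ ordered pairs of edges in all. Hence at least $L^2/4$ pairs occur in this way in at least ${\cal C}_k/(16c^2\omega^2)$ packings each.

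Replacing such a pair by $u\to y$ and $x\to v$ merges the two cycles. So $(u,v,x,y)$ is a booster of $H-\{u\to v,\,x\to y\}$. For $H=G_i$, the presence of these two edges is independent of the rest of the digraph. If $b_i$ is the number of boosters of $G_i$, we obtain
\[
\frac{L^2}4\,\Prob(G_i\text{ is $k$-stuck})\le\frac{p_i^2}{(1-p_i)^2}\,\E\,b_i .
\]
The set $F_{i+1}$ equals a given set of two edges with probability at least $N^{-4}/3$, and each such set comes from at most two quadruples. So step $i+1$ adds a booster with probability at least $\Prob(G_i\text{ is $k$-stuck})/(48c^2\omega^2)$.

On the other hand, few steps can add a booster. After the first one, ${\cal C}_{k-1}\ge N^{-B_0-2}Z(G_0)$. Each later one multiplies ${\cal C}_{k-1}$ by at least $\Lambda^{1/2}$, and ${\cal C}_{k-1}$ never exceeds $Z(G)$. Lemma 1(a) gives $\E\ln[Z(G)/Z(G_0)]\le M$, so the expected number of such steps is $O(\ln N/\ln\Lambda)=O(\omega)$. Therefore
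\[
\sum_{i=M_2}^{M-1}\sum_{k=2}^{\omega}\Prob(G_i\text{ is $k$-stuck})=O(\omega^4).
\]
The outer sum has $\omega^5$ terms. So there is a deterministic time $i$ at which whp $G_i$ is not $k$-stuck for any $k$. Starting from (\ref{long}), descending induction on $k$ gives
\[
{\cal C}_k(G_i)\ge\Lambda^{-(\omega-k)}N^{-B_0}Z(G).
\]
At $k=1$ this is (\ref{main}), with $B=B_0+1$.\fin

In conclusion, the gas of loops used in \cite{VM} contains the single loops as a polynomial fraction on almost all sparse digraphs with $c>1$. Rejection therefore removes the bias of the gas at polynomial cost. The resulting algorithm is accurate on every input, and only its running time depends on the network being typical. The marginals it computes are not negligible: by Lemma 2(c) and (\ref{main}), almost all cycles have at least $2\gamma N$ vertices, so the average vertex marginal is at least $\gamma$. Any two vertices or edges whose marginals differ by an inverse polynomial are ranked correctly in polynomial time.

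The result has limitations. The exponent $B$ obtained here is very large, so the algorithm does not compete with BP in speed, and we make no claim about the accuracy of BP itself. The error in the marginals is additive, and gives a relative guarantee only for marginals that are at least inverse polynomial. Finally, Lemmas 1(a) and 6 use the equality of the edge weights. Weighted networks and other degree distributions are left open.

\end{document}
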